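\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\ZZ{\mathcal Z}
\newcommand\mm{\mathfrak m}
\newcommand\dd{\mathrm d}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title{Sharp bounds for potentials of almost closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande and Thomas found almost closed 1-forms on $\C^2$, vanishing to order at least 18, whose zero schemes are not critical loci. We prove that such forms of order $d$ exist if and only if $d\ge4$. For every choice of coefficients in the almost closed equation, we determine exactly the orders in which all solutions have a potential, and those in which the general solution has one. In the case considered by Pandharipande and Thomas, the general solution has no potential if and only if $d\ge13$.
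\end{abstract}

\maketitle
\setcounter{section}{-1}
\thispagestyle{empty}
\baselineskip=15pt

\section{Introduction}

Let $\sigma$ be a 1-form on a nonsingular variety, with zero scheme $\ZZ(\sigma)$. If the coefficients of $\dd\sigma$ lie in the ideal of $\ZZ(\sigma)$, then $\sigma$ is called \emph{almost closed}. Such forms are the local models for symmetric obstruction theories \cite{B,BF}. A \emph{potential} for $\sigma$ is a function $\Phi$ with
$$\ZZ(\dd\Phi)=\ZZ(\sigma)$$
as schemes. Behrend and Fantechi asked whether potentials always exist locally.

Near the origin of $\C^2$, the form $\sigma=A\,\dd x+B\,\dd y$ is almost closed when
\begin{equation}\label{ac}
A_y-B_x=CA+DB
\end{equation}
for some series $C,D$. The \emph{order} $d$ of $\sigma$ is the lowest degree occurring in $A$ or $B$. Let
$$\kappa=\ord(C_x+D_y)\ \in\ \{0,1,2,\ldots,\infty\}.$$
Pandharipande and Thomas \cite[Theorem 3]{PT} answered the question negatively: if $\kappa=0$ and $d\ge18$, the general solution of \eqref{ac} of order $d$ has no potential. Their zero schemes are points of length $d^2\ge324$. We know of no later improvement of their bound.

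We will settle the matter for all $C$, $D$ and $d$. There are three ranges.
\begin{itemize}
\item If $d\le3$ or $\kappa=\infty$, \emph{every} solution of order $d$ has a potential (Theorem \ref{low}).
\item If $\kappa<\infty$ and $4\le d\le3\kappa+12$, the general solution of order $d$ has a potential, but some solutions with an isolated zero have none (Theorems \ref{general} and \ref{special}).
\item If $d\ge3\kappa+13$, the general solution of order $d$ has no potential (Theorem \ref{general}).
\end{itemize}

The examples of order 4 are explicit. For instance, let
\begin{equation}\label{ex}
\begin{aligned}
f&=x^5+x^3y^{10}+\tfrac{29}{820}\,xy^{20}+x^2y^{17}
+\tfrac{29}{2214}\,y^{27}+\tfrac{71}{155}\,xy^{24},\\
\sigma&=\dd f-\Big(\int_0^x xf_x\,\dd x\Big)\dd y .
\end{aligned}
\end{equation}
Since $\dd\sigma=-xf_x\,\dd x\wedge\dd y$, the polynomial form $\sigma$ is almost closed on the whole of $\C^2$. Its zero scheme at the origin has length 96, and is not a critical locus in any nonsingular variety. The order is the least possible in the plane; we make no such claim for the length. In Section \ref{Shigh} we find the possible orders in every dimension.
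\medskip

By the Darboux theorem of Brav, Bussi and Joyce \cite{BBJ}, the classical truncation of a $(-1)$-shifted symplectic derived scheme is locally a critical locus. So our examples carry symmetric obstruction theories but are not such truncations, and they have no d-critical structure in the sense of \cite{J}.

Several ideas are taken from \cite{PT}. The obstruction in Section \ref{Sgen} comes, as there, from comparing the Euler relations for two consecutive homogeneous terms of $\sigma$. Rescaling by an exponential appears in an example which \cite{PT} attributes to Joyce, and the choice $C=x$, $D=0$ made in \eqref{ex} is mentioned in a footnote of \cite{PT}. Our proofs do not depend on the results of that paper.

\section{The almost closed equation}\label{Seq}

Let $\OO=\C[\![x,y]\!]$, with maximal ideal $\mm$ and modules of forms $\Omega^1,\Omega^2$. The subscripts $x,y$ denote partial derivatives. Write $I=(A,B)$, so a potential is a series $\Phi$ with
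$$(\Phi_x,\Phi_y)=I.$$
If $\mm^N\subset I$, then by Nakayama's lemma a potential remains one after its terms of degree $>N+1$ are discarded. For isolated zeros, therefore, the existence of formal, holomorphic and polynomial potentials are equivalent.

Equation \eqref{ac} has the coordinate-free form
\begin{equation}\label{theta}
\dd\sigma=\theta\wedge\sigma,\qquad \theta=C\,\dd y-D\,\dd x,
\end{equation}
and $\kappa$ is the order of vanishing of
$$\dd\theta=(C_x+D_y)\,\dd x\wedge\dd y.$$
For $h\in\mm$, the substitution
\begin{equation}\label{gauge}
(\sigma,\theta)\longmapsto(e^{-h}\sigma,\ \theta-\dd h)
\end{equation}
preserves \eqref{theta} and the ideal $I$. Hence we may replace $\theta$ by any 1-form with the same exterior derivative.

Give $x,y,\dd x,\dd y$ weight 1, so $\dd$ preserves weights. Let $S_i$ be the space of homogeneous polynomials of degree $i$, with $S_i=0$ for $i<0$. A solution of order $d$ decomposes by weight as
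$$\sigma=\sigma_{d+1}+\sigma_{d+2}+\ldots,$$
and the first two equations in \eqref{theta} are
$$\dd\sigma_{d+1}=0,\qquad \dd\sigma_{d+2}=\theta_1\wedge\sigma_{d+1}.$$
These define a vector space of pairs $(\sigma_{d+1},\sigma_{d+2})$. Each such pair extends to a solution, since every 2-form is exact. We say the \emph{general} solution of order $d$ has a property if there is a nonempty Zariski open set of pairs, \emph{all} of whose extensions have the property. The notion is unaffected by \eqref{gauge}, which acts on pairs by a linear isomorphism.

\section{Existence of a potential in low order}

\begin{thm}\label{low}
If $d\le3$ or $\kappa=\infty$, every solution of \eqref{ac} of order $d$ has a potential. The zero need not be isolated. If $A,B,C,D$ converge, the potential can be chosen to converge.
\end{thm}

If $\kappa=\infty$, we can make $\sigma$ closed by \eqref{gauge}. If $d=0$, take $\Phi=x$. So assume $1\le d\le3$. Let $R=\C[\![y]\!]$, or let $R$ and $\OO$ be the rings of convergent series in the convergent case. In this section, primes denote derivatives of elements of $R$.
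\medskip

\noindent\textbf{Normal form.}
The leading term of $\sigma$ is $\dd P$ with $0\ne P\in S_{d+1}$. Choose linear coordinates with $P(1,0)\ne0$, and use \eqref{gauge} to make $\theta$ a multiple of $\dd y$. The function $\int_0^xA\,\dd x$ is an unfolding, with parameter $y$, of a function of $x$ of order $d+1$. By versality of the standard unfolding of $x^{d+1}$ \cite[Section 8]{AGV}, a change of coordinates $(x,y)\mapsto(\tilde x(x,y),y)$ puts it in the form
$$\frac{x^{d+1}}{d+1}+\sum_{i\le d-1}a_i(y)x^i,\qquad a_i(0)=0.$$
We may thus assume $A_y-B_x=CA$, where
$$A=x,\qquad A=x^2+a,\qquad\text{or}\qquad A=x^3+ax+b,$$
with $a,b\in yR$.
\medskip

\noindent\textbf{Reduction to one variable.}
Write $[U]$ for the class of $U\in\OO$ in
$$V=\OO/(A\OO+R),$$
a free $R$-module with basis $x,\ldots,x^{d-1}$. Set
$$\langle U\rangle=\int_0^xUA\,\dd x,\qquad f=\langle1\rangle,\qquad g=\langle x\rangle.$$
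We claim every $[\langle U\rangle]$ is in the $R$-span of the $[\langle x^i\rangle]$ with $i\le d-2$. Indeed, for $l\ge0$, the polynomial
$$U_l=2x^lA_x+lx^{l-1}A=(2d+l)x^{d-1+l}+\text{lower powers of }x$$
satisfies $[\langle U_l\rangle]=[x^lA^2]=0$. The claim follows for $U\in R[x]$. If $U\in(x^{dl})$, then $[\langle U\rangle]\in y^lV$ because $x^d\in(A,y)$. Krull's intersection theorem now gives the claim for all $U$.

Since $(f_y-B)_x=CA$, we conclude
\begin{equation}\label{tt}
[f_y-B]=t_0[f]+t_1[g],\qquad t_0,t_1\in R,
\end{equation}
with $t_1=0$ if $d\le2$. Suppose $\phi,\psi\in R$ satisfy $\phi(0)=1$ and
\begin{equation}\label{odeV}
(\phi'+t_0\phi)[f]+(\psi'+t_1\phi)[g]+\psi[g_y]=0.
\end{equation}
The left side is the class of $(\phi f+\psi g)_y-\phi B$. So, for a suitable $\gamma\in R$, the function $\Phi=\phi f+\psi g+\gamma$ satisfies
$$\Phi_x=(\phi+\psi x)A,\qquad \Phi_y\equiv\phi B\pmod A,$$
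and is a potential.
\medskip

\noindent\textbf{Solution of \eqref{odeV}.}
If $t_1=0$, take $\psi=0$ and $\phi=\exp(-\int_0^yt_0\,\dd y)$. Only $d=3$ remains. Division by $A$ gives
$$[f]=\tfrac14ax^2+\tfrac34bx,\qquad
[g]=\tfrac3{10}bx^2-\tfrac2{15}a^2x,\qquad
[g_y]=\tfrac12b'x^2-\tfrac13aa'x.$$
Let $\Delta=4a^3+27b^2$. If $\Delta=0$, then $a=-3\rho^2$ and $b=2\rho^3$ for some $\rho\in R$. Then $[g]=-\frac45\rho[f]$, so we can take $t_1=0$ in \eqref{tt}.

If $\Delta\ne0$, we have $[g_y]=\lambda[f]+\mu[g]$ over the fraction field of $R$, where
$$\lambda=\frac{4a(2ab'-3a'b)}{\Delta},\qquad \mu=\frac{5\Delta'}{6\Delta}.$$
The key point is that $\lambda$ has no pole. If $ab=0$, then $\lambda=0$. Otherwise, let $\alpha,\beta\ge1$ be the orders of $a,b$. If $\beta\ge2\alpha$, then $\ord\Delta=3\alpha$ and
$$\ord\lambda\ge\beta-\alpha-1\ge0.$$
If $\beta<2\alpha$, the identity
$$\lambda=\frac{4a^2}{27b}\Big(\frac{\Delta'}{\Delta}-\frac{3a'}{a}\Big)$$
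shows $\ord\lambda\ge2\alpha-\beta-1\ge0$.

Equation \eqref{odeV} for the column vector $v=(\phi,\psi)^t$ becomes
$$yv'=M(y)v,\qquad
M=-\begin{pmatrix}yt_0&y\lambda\\ yt_1&y\mu\end{pmatrix},\qquad
M(0)=\begin{pmatrix}0&0\\0&-\frac56\ord\Delta\end{pmatrix}.$$
The vector $v(0)=(1,0)^t$ is killed by $M(0)$, and no positive integer is an eigenvalue of $M(0)$. We can therefore solve recursively for the coefficients of $v$. When $M$ converges, so does every power series solution of such a system \cite[Chapter 4, Theorem 3.1]{CL}. Theorem \ref{low} is proved. \qed

\section{General solutions}\label{Sgen}

\begin{thm}\label{general}
Let $\kappa<\infty$ and $d\ge1$. The general solution of \eqref{ac} of order $d$ has a potential if $d\le3\kappa+12$, and has no potential if $d\ge3\kappa+13$.
\end{thm}

Put $m=\kappa+2$, so the two ranges are $d\le3m+6$ and $d\ge3m+7$. Dots will stand for terms of higher weight. By \eqref{gauge}, we may assume
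$$\theta=\theta_m+\ldots,\qquad \dd\theta_m\ne0.$$
Since $m\ge2$, the first two terms of $\sigma$ are closed:
$$\sigma=\dd P+\dd Q+\ldots,\qquad (P,Q)\in S_{d+1}\oplus S_{d+2}.$$
The pair $(P,Q)$ is general. In particular, $P_x$ and $P_y$ are coprime.

We look for closed forms in $I\Omega^1$, using the filtration
$$K^i=\mm^iI\Omega^1.$$
Let $2\times2$ matrices act on 1-forms through their coefficients. Elements of $K^i$ have weight at least $d+1+i$, and their parts of weight $d+1+i$ make up the space
$$L_i=\{M\,\dd P\ :\ M\in\operatorname{Mat}_2(S_i)\}.$$
For $i<d$, there is no relation between $P_x,P_y$ with coefficients in $S_i$. Hence
\begin{equation}\label{gr}
K^i/K^{i+1}\cong L_i\qquad(i<d).
\end{equation}

Let $\iota$ be contraction with $x\partial_x+y\partial_y$. Define an operator on 1-forms by
$$T\alpha=\alpha+\tfrac1{d+1}\,\iota\,\dd\alpha.$$
Every 1-form of weight $w$ is the sum of a closed form and a form killed by $\iota$. On these, $T$ acts by $1$ and $1+\frac w{d+1}$ respectively. So $T$ is invertible, and the form
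$$\beta=T^{-1}\theta_m$$
of weight $m$ is not closed.

\begin{lemma}\label{tau}
There is a form $\tau_1\in\sigma+K^1$ with
$$\dd\tau_1=\tfrac1{d+1}\,\dd Q\wedge\beta+\ldots.$$
For each $h\in S_i$ with $i\ge1$, there is a form $\tau_h\in K^i$ with
$$\tau_h=\dd(hP)+\ldots,\qquad
\dd\tau_h=\tfrac1{d+1}\,\dd Q\wedge\dd h+\ldots.$$
\end{lemma}

\begin{proof}
Let $F=\frac1{d+1}\iota\sigma\in\mm I$. Then
$$F=P+\tfrac{d+2}{d+1}Q+\ldots,\qquad \dd F-\sigma=\tfrac1{d+1}\dd Q+\ldots.$$
For any 1-form $\alpha$, contracting $\sigma\wedge\dd\alpha=0$ gives $(d+1)F\,\dd\alpha=\sigma\wedge\iota\,\dd\alpha$. Therefore
\begin{equation}\label{Fa}
\dd(F\alpha)=\sigma\wedge T\alpha+(\dd F-\sigma)\wedge\alpha.
\end{equation}
By \eqref{theta}, we also have $\dd(h\sigma)=(\dd h+h\theta)\wedge\sigma$. For $h=1$ or $h\in S_i$, set
$$\alpha=T^{-1}(\dd h+h\theta),\qquad \tau_h=h\sigma+F\alpha.$$
Then $\dd\tau_h=(\dd F-\sigma)\wedge\alpha$. The leading term of $\alpha$ is $\beta$ if $h=1$, and is $\dd h$ otherwise.
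\end{proof}

From now on in this section, we identify 2-forms with functions via $\dd x\wedge\dd y$. Thus $S_{d+i}$ is the space of 2-forms of weight $d+2+i$.

\begin{lemma}\label{hess}
For $i\ge0$,
$$\dd L_i=S_iP_{xx}+S_iP_{xy}+S_iP_{yy}.$$
If this space has dimension $3(i+1)$, the closed forms in $L_i$ are exactly the forms $\dd(hP)$ with $h\in S_i$.
\end{lemma}

\begin{proof}
Let $I_0=(P_x,P_y)$ and $J=(P_{xx},P_{xy},P_{yy})$. By Euler's relation, $P\in I_0\subset J$, so $\dd(I_0\Omega^1)\subset J\Omega^2$. Equation \eqref{Fa}, with $\dd P$ in place of $\sigma$, reads
$$\dd(P\alpha)=\dd P\wedge T\alpha.$$
Hence $I_0\Omega^2\subset\dd(I_0\Omega^1)$. Modulo $I_0\Omega^2$, we have $\dd(P_x\alpha)\equiv\dd P_x\wedge\alpha$, and likewise for $P_y$. So $\dd(I_0\Omega^1)=J\Omega^2$, which is the first claim.

Under the hypothesis of the second claim, the closed forms in $L_i$ have dimension at most $4(i+1)-3(i+1)$. The forms $\dd(hP)$ already span $i+1$ dimensions.
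\end{proof}

The two Lemmas lead to the linear maps, for $i\ge1$,
\begin{gather*}
\Psi_i:\ S_{i+1}^{\oplus3}\oplus S_i\longrightarrow S_{d+i},\\
(U,V,W,h)\longmapsto UP_{xx}+VP_{xy}+WP_{yy}+\dd Q\wedge\dd h.
\end{gather*}
The source and target have dimensions $4i+7$ and $d+i+1$, which are equal when $d=3i+6$.

\begin{lemma}\label{rank}
For general $(P,Q)$ the following hold.
\begin{enumerate}
\item[(a)] $\Psi_i$ is surjective for every $i$ with $d\le3i+6$.
\item[(b)] $\Psi_i$ is injective for every $i$ with $d\ge3i+7$.
\item[(c)] If $d\ge3m+7$, then $\dd Q\wedge\beta$ is not in the image of $\Psi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(P_x,P_y)\supset\mm^{2d-1}$, part (a) is automatic for $i\ge d-1$. For (c), we will show that $\Psi_m$ remains injective when extended by a summand $\C$ mapping to $\C\,\dd Q\wedge\beta$. We then have finitely many open conditions, and it suffices to satisfy each separately.

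Fix $i$, let $a=\min(i+2,d-1)$, and take
$$P=x^{d+1}+y^{d+1}+\epsilon\,x^{a+1}y^{d-a}.$$
As $\epsilon\to0$, the polynomials $P_{xx},P_{xy}/\epsilon,P_{yy}$ tend to nonzero multiples of
$$x^{d-1},\qquad x^ay^{d-1-a},\qquad y^{d-1}.$$
By semicontinuity of rank, we may use these three monomials in the definition of $\Psi_i$. Label the monomials of $S_{d+i}$ by the exponent of $x$. The multiples of our three monomials occupy the intervals
\begin{equation}\label{blocks}
[d-1,d+i],\qquad[a,a+i+1],\qquad[0,i+1].
\end{equation}
If $d\le2i+5$, they cover $[0,d+i]$, and (a) holds. If $d\ge2i+6$, they are disjoint, with complement
$$\Gamma=[2i+4,d-2].$$

Suppose $2i+6\le d\le3i+6$. For $Q=x^py^{d+2-p}$, we have
$$\dd Q\wedge\dd(x^ly^{i-l})=\big(pi-(d+2)l\big)\,x^{p+l-1}y^{d+i+1-p-l}.$$
If $d+2$ does not divide $pi$, we obtain all the monomials in $[p-1,p-1+i]$. For $d\le3i+5$, this interval contains $\Gamma$ for both $p=2i+4$ and $p=2i+5$. One of the two values has $d+2\nmid pi$, since $0<i<d+2$. For $d=3i+6$, take $p=2i+5$. The interval is then $\Gamma$, and
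$$9pi=3i(6i+15)\equiv8\not\equiv0\pmod{3i+8}.$$
This proves (a).

Suppose $d\ge3i+7$, and take
$$Q=x^{2i+5}y^{d-2i-4}(x+y).$$
If $\alpha$ is a 1-form of weight $i$, the monomials of $\dd Q\wedge\alpha$ lie in $[2i+4,3i+5]\subset\Gamma$. So $\dd Q\wedge\alpha$ lies in the span of \eqref{blocks} only if it is zero. If $\dd Q\wedge\dd h=0$, contraction gives $(d+2)Q\,\dd h=ih\,\dd Q$, so $h^{d+2}$ is a constant multiple of $Q^i$. Comparing multiplicities along $x+y=0$ shows $h=0$. This proves (b).

Finally, let $i=m$, and keep the same $Q$. The polynomial 1-form
$$\eta=xy(x+y)\,\dd Q/Q$$
has weight 3. Its coefficients are coprime, since $\iota\eta=(d+2)xy(x+y)$ and none of $x,y,x+y$ divides $\eta$. So the equation $\dd Q\wedge(\dd h+t\beta)=0$ implies
$$\dd h+t\beta\in S_{m-3}\,\eta,\qquad t\,\dd\beta\in\dd(S_{m-3}\,\eta).$$
The last space has dimension at most $m-2$, and is thus a proper subspace of $S_{m-2}$. Now $\dd\beta\neq0$, and $S_{m-2}$ is an irreducible representation of $GL_2(\C)$. We can therefore choose the linear coordinates used to write down $P$ and $Q$ so that $\dd\beta$ is outside this subspace. (The image of $\Psi_m$ does not depend on the choice of linear coordinates.) Then $t=0$, and $h=0$ as before. This proves (c).
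\end{proof}

We can now prove Theorem \ref{general}.
\medskip

\noindent\textbf{The range $d\le3m+6$.}
Let $i\ge m$, and suppose $\tau\in\sigma+K^1$ has $\dd\tau$ of weight at least $d+2+i$. For $i=m$, the form $\tau_1$ is an example. By Lemmas \ref{hess} and \ref{rank}(a), the part of $\dd\tau$ of weight $d+2+i$ equals
$$\dd(M\,\dd P)+\tfrac1{d+1}\,\dd Q\wedge\dd h$$
for some $M\in\operatorname{Mat}_2(S_{i+1})$ and $h\in S_i$. By Lemma \ref{tau}, subtracting $M\sigma+\tau_h\in K^i$ from $\tau$ removes this part. Repeating for $i=m,m+1,\ldots$, we obtain in the limit a closed form
$$\dd\Phi\in\sigma+\mm I\Omega^1.$$
By Nakayama's lemma, $\Phi$ is a potential.
\medskip

\noindent\textbf{The range $d\ge3m+7$.}
Here $\Psi_1,\ldots,\Psi_m$ are injective. In particular, the second part of Lemma \ref{hess} applies for $0\le i\le m$, and so does \eqref{gr}.

Suppose $\Phi$ is a potential. The weight $d+1$ part of $\dd\Phi$ is a closed element of $L_0$, so equals $c\,\dd P$ for a constant $c$. If $c=0$, then $\dd\Phi\in K^1$ and $I\subset\mm I$, which is absurd. After scaling $\Phi$, we have
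$$\xi=\dd\Phi-\tau_1\in K^1,\qquad \dd\xi=-\tfrac1{d+1}\,\dd Q\wedge\beta+\ldots.$$
Note that $\dd\xi$ has weight at least $d+2+m$.

Assume $\xi\in K^i$ with $1\le i\le m$. The weight $d+1+i$ part of $\xi$ is closed, hence is $\dd(hP)$ for some $h\in S_i$. By \eqref{gr}, $\xi-\tau_h\in K^{i+1}$. So the weight $d+2+i$ part of $\dd\xi$ lies in
$$\tfrac1{d+1}\,\dd Q\wedge\dd h+\dd L_{i+1}.$$
If $i<m$, that part vanishes. The injectivity of $\Psi_i$ then gives $h=0$, so $\xi\in K^{i+1}$. By induction we reach $i=m$, where we find $\dd Q\wedge\beta$ in the image of $\Psi_m$. This contradicts Lemma \ref{rank}(c), and Theorem \ref{general} is proved. \qed

\section{Special solutions without a potential}

\begin{thm}\label{special}
Let $\kappa<\infty$ and $d\ge4$. Then \eqref{ac} has a solution of order $d$ with an isolated zero and no potential. More precisely, in suitable linear coordinates, every $\Phi\in\OO$ with $\Phi_x,\Phi_y\in I$ satisfies
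$$\Phi_x\in\mm I.$$
\end{thm}

The last statement excludes a potential, since an $\mm$-primary ideal is not principal. To prove it, we will construct a linear functional and apply it to the equation $\Phi_{xy}=\Phi_{yx}$. We start with a Lemma about polynomials in one variable $z$. In this section, primes denote derivatives with respect to $z$.

\begin{lemma}\label{data}
Let $n\ge5$, and let $\nu>0$ be rational. There are polynomials $p,q,r\in\C[z]$ of degree at most $n$, with $p$ monic of degree $n$ and having distinct roots, and linear functionals $\ell_0,\ell_1$ on $\C[z]$, with the following properties.
\begin{enumerate}
\item[(a)] Over $\C[s]/(s^2)$, let $\bar F=p+sq$ and $\bar\ell=\ell_0+s\ell_1$. Then
\begin{gather*}
\bar\ell(\bar F')=\bar\ell(\bar F'')=\bar\ell(z\bar F'')=0,\\
\bar\ell(\bar F)=\frac{6(\nu+2)}{\nu(\nu+1)}\,s,\qquad
\bar\ell(z\bar F')=s,\qquad \bar\ell(z^2\bar F'')=-2s.
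\end{gather*}
\item[(b)] $\ell_0(q)=-\frac{3(\nu+3)}{\nu+1}$, \ $\ell_0(q')=0$, \ and \ $\ell_0(zq')=-(\nu+3)$.
\item[(c)] $\ell_1(q')+2\ell_0(r')=0$.
\item[(d)] $p',\,p'',\,zp'',\,q'$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the values of $\ell_0,\ell_1$ in degrees $\le n$ matter, so we work in the space $\C[z]_{\le n}$. Condition (a) says that $\ell_0$ kills the six polynomials
\begin{equation}\label{six}
p,\quad p',\quad zp',\quad p'',\quad zp'',\quad z^2p'',
\end{equation}
and prescribes the values of $\ell_1$ on them in terms of $\ell_0$ and $q$. Given (a) and (b), the polynomial $q'$ is not in the span of $p',p'',zp''$, since $\ell_0(zq')\ne0$. So for (d) we need only the independence of these three.

Suppose $n\ge6$. The polynomials \eqref{six} are independent for $p=z^n+z^3+1$. By Zariski density, we can choose a monic $p$ with $n$ distinct real roots for which they are independent. Since $n+1>6$, some $\ell_0\ne0$ kills them all. We claim the functionals
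$$u\longmapsto\ \ell_0(u),\quad\ell_0(u'),\quad\ell_0(zu')$$
on $\C[z]_{\le n}$ are independent. If not, $\ell_0$ is an eigenvector for the transpose of $\partial_z$ or of some $(z-z_0)\partial_z$. In either case $\ell_0$ is a multiple of $u\mapsto u^{(i)}(z_0)$ for some $z_0$ and some $i\le n$. Then $p^{(i)}(z_0)=p^{(i+1)}(z_0)=0$. This is impossible, since by Rolle's theorem $p^{(i)}$ has no multiple root. By the claim, we can choose $q$ satisfying (b). We then choose $\ell_1$ satisfying (a) and, by the claim again, $r$ satisfying (c).

For $n=5$, the polynomials \eqref{six} must be dependent if $\ell_0$ is to exist, and the values prescribed for $\ell_1$ must respect the dependence. We achieve this with
$$c=\frac{3(\nu^2-6\nu-45)}{20(\nu^2+\nu-15)},\qquad p=z^5+z^3+cz,$$
$$q=z^2+\frac{2c(\nu-5)}{3(\nu+1)},\qquad r=\frac{\nu^2-3\nu-30}{\nu(\nu+3)}\,z.$$
Since $\nu$ is rational, $c$ is defined and nonzero. Also $c\ne\frac14$, as otherwise $2\nu^2+23\nu+60=0$. Hence $p$ has distinct roots, and $p',p'',zp''$ are independent. Let $\ell_0$ vanish on odd polynomials, with
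$$\ell_0(1)=\frac{3(\nu+3)}{4c},\qquad \ell_0(z^2)=-\frac{\nu+3}2,\qquad \ell_0(z^4)=\frac{3(\nu+3)}{20}.$$
Then $\ell_0$ kills \eqref{six}, and (b) holds. Let $\ell_1$ vanish on even polynomials, and take the values
$$v_1=\frac{90+9\nu-3\nu^2}{4\nu},\qquad v_3=\frac{\nu^2+\nu-15}{\nu},\qquad v_5=\frac{18-\nu-\nu^2}{4\nu}$$
on $cz,z^3,z^5$. The conditions in (a) for $\bar F'$ and $z\bar F''$ hold by parity. Those for $\bar F$, $z\bar F'$, $z^2\bar F''$ and $\bar F''$ are, in order,
\begin{align*}
v_5+v_3+v_1&=3+12/\nu,\\
5v_5+3v_3+v_1&=\nu+4,\\
20v_5+6v_3&=\nu+1,\\
20c\,v_3+6v_1&=-\tfrac32(\nu+3).
\end{align*}
Condition (c) reads $4v_1+3(\nu+3)r'=0$. All five hold by substitution.
\end{proof}

\noindent\textbf{The 1-form.}
Set
$$m=\kappa+2,\qquad k=2m+1,\qquad n=d+1,\qquad N=nk,\qquad \nu=N/m,$$
and take the data of Lemma \ref{data}. Choose linear coordinates in which $(C_x+D_y)(0,y)$ has order $\kappa$. By \eqref{gauge}, we may replace $(C,D)$ by $\big(\int_0^x(C_x+D_y)\,\dd x,\,0\big)$. Then
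\begin{equation}\label{C}
D=0,\qquad C\equiv\gamma\,xy^{m-2}\pmod{(xy^{m-1},x^2)},\qquad \gamma\in\C^*.
\end{equation}

We regard $\OO$ as a subring of $\C[z][\![y]\!]$ via $x=y^kz$, and write $O(y^i)$ for a multiple of $y^i$ in the larger ring. The subscripts $x,y$ keep their meaning: $\partial_x=y^{-k}\partial_z$, and $y\partial_y$ multiplies $z^ly^i$ by $i-kl$. In particular, $\partial_x$ and $\partial_y$ lower the power of $y$ by $k$ and $1$ respectively. Define
$$s=y^m,\qquad F=p+sq+s^2r,\qquad f=y^NF.$$
Then $f$ is a polynomial in $x,y$ of order $n$. Let
\begin{equation}\label{AB}
A=f_x,\qquad B=f_y-\int_0^xCA\,\dd x.
\end{equation}
We have $A_y-B_x=CA$, so \eqref{AB} is a solution of order $d$.

If $x,y$ are given degrees $k,1$, the initial forms of $A,B$ are the partial derivatives of $y^Np(x/y^k)$. They have degrees $N-k$ and $N-1$, and are coprime since $p$ has distinct roots. So the zero is isolated, of length
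\begin{equation}\label{length}
(N-k)(N-1)/k=d(N-1).
\end{equation}

\noindent\textbf{The functional.}
By \eqref{C}, we have $C=O(y^{3m-1})$. Therefore
$$A=y^{N-k}F',\qquad B=y^{N-1}G,$$
where
\begin{align*}
G&=NF-kzF'+msq+2ms^2r+O(s^3),\\
G'&=(N-k)F'-kzF''+msH,\qquad H=q'+2sr'+O(s^2).
\end{align*}
Extend $\ell_0,\ell_1$ coefficientwise to maps $\C[z][\![y]\!]\to\C[\![y]\!]$. By Lemma \ref{data}, the values of $\ell_0+s\ell_1$ on $F',F'',zF'',H$ are $O(s^2)$. These four elements are independent modulo $y$, so they admit dual $\C[\![y]\!]$-linear functionals. Subtracting a combination of the latter, we obtain a $\C[\![y]\!]$-linear functional
$$\ell=\ell_0+s\ell_1+O(s^2)$$
which kills all four exactly. Hence
\begin{equation}\label{exact}
\ell(A)=\ell(A_x)=\ell(xA_x)=\ell(B_x)=0.
\end{equation}
Modulo $s^2$, Lemma \ref{data} gives
\begin{align*}
\ell(G)&\equiv\Big(\frac{6m(\nu+2)}{\nu+1}-k-\frac{3m(\nu+3)}{\nu+1}\Big)s=(m-1)s,\\
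\ell(zG')&\equiv\big(N-k+2k-m(\nu+3)\big)s=-(m-1)s.
\end{align*}
We also have
$$y^{2-N}B_y=(N-1)G-kzG'+ms\big((N+m)q-kzq'\big)+O(s^2),$$
and the value of $\ell$ on this expression, modulo $s^2$, is
$$\big((N-1+k)(m-1)+m(\nu+3)(k-3m)\big)s=-m(m-1)s.$$
Put $w=N+m-2$. From now on, $\equiv$ denotes congruence modulo
$$y^{w+m+1}=y^{N+k-2}.$$
The calculations above, with Lemma \ref{data}(a), yield
\begin{equation}\label{values}
\begin{gathered}
\ell(xA)\equiv y^{w+2},\qquad \ell(x^2A_x)\equiv-2y^{w+2},\\
\ell(B)\equiv(m-1)y^{w+1},\qquad \ell(xB_x)\equiv-(m-1)y^{w+1},\\
\ell(B_y)=-m(m-1)y^w+O(y^{w+m}).
\end{gathered}
\end{equation}
Since $A_y=B_x+CA$ and $x^2A=O(y^{N+k})$, equations \eqref{C}, \eqref{exact} and \eqref{values} give
\begin{equation}\label{values2}
\ell(A_y)\equiv\gamma\,y^{w+m},\qquad \ell(xA_y)\equiv-(m-1)y^{w+1}.
\end{equation}

\noindent\textbf{The obstruction.}
First, we show
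\begin{equation}\label{Ux}
\ell(U_x)\equiv0\qquad\text{for all }U\in I.
\end{equation}
The condition is $\C[\![y]\!]$-linear in $U$. It holds for $U=A,\,xA,\,B$ by \eqref{exact}, and for $U=x^2A,\,xB$ by \eqref{values}. It holds for $U\in(x^3A,x^2B)$, since then $U=O(y^{N+2k-1})$. These elements span $I$.

Now suppose $\Phi_x,\Phi_y\in I$. Write
$$\Phi_x=(X+xZ)A+YB+U,\qquad X,Y,Z\in\C[\![y]\!],\quad U\in(x^2A,xB).$$
Since $U=O(y^{N+k-1})$, we have $\ell(U_y)\equiv0$. Applying \eqref{Ux} to $\Phi_y$, and using $\Phi_{xy}=\Phi_{yx}$ and $\ell(A)=0$, we find
$$X\ell(A_y)+Z_y\ell(xA)+Z\ell(xA_y)+Y_y\ell(B)+Y\ell(B_y)\equiv0.$$
Substitute \eqref{values} and \eqref{values2}, and divide by $y^w$. The result is
\begin{multline*}
\gamma y^mX+y\big(yZ_y-(m-1)Z\big)\\
+(m-1)\big(yY_y-mY\big)+O(y^m)\,Y=O(y^{m+1}).
\end{multline*}
The constant term gives $Y(0)=0$. The second and third summands on the left have no $y^m$ term, whatever $Y$ and $Z$ may be. So the coefficient of $y^m$ gives $X(0)=0$. Thus $\Phi_x\in\mm I$, and Theorem \ref{special} is proved. \qed
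\medskip

For $C=x$ and $D=0$, no change of coordinates or rescaling is needed. Then \eqref{AB} is a polynomial 1-form which is almost closed on all of $\C^2$. If $d=4$, we have $m=2$, $k=5$, $N=25$ and $\nu=\frac{25}2$, so
$$p=z^5+z^3+\tfrac{29}{820}z,\qquad q=z^2+\tfrac{29}{2214},\qquad r=\tfrac{71}{155}z.$$
This is example \eqref{ex}. By \eqref{length}, the length is $96$.

\section{Higher dimensions}\label{Shigh}

Finally, we allow any number of variables, for the 1-form as well as for the potential. We assume $d\ge2$, so the number of variables of the 1-form is the embedding dimension of its zero scheme.

\begin{prop}
Let $e\ge1$ and $d\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is an almost closed polynomial 1-form on $\C^e$, with an isolated zero of order $d$ at the origin, whose zero scheme there is not the critical locus of a holomorphic function on any complex manifold.
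\item[(ii)] Either $e=2$ and $d\ge4$, or $e\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
Every 1-form on $\C$ is closed, so (i) implies (ii) by Theorem \ref{low}. Assume (ii). Let $\sigma$ be the polynomial form \eqref{AB} of order $\max(d,4)$ with $C=x$. The form
$$\widetilde\sigma=\sigma+\sum_{i=1}^{e-2}t_i^d\,\dd t_i$$
on $\C^e$ is almost closed of order $d$. Its ideal in $\C[\![x,y,t_1,\ldots,t_{e-2}]\!]$ is
$$\widetilde I=(A,B,t_1^d,\ldots,t_{e-2}^d),$$
which is primary to the maximal ideal $\widetilde\mm$.

Suppose the scheme defined by $\widetilde I$ is a critical locus. We first cut down the ambient space, as in \cite[Proposition 4]{PT}. By the splitting lemma, the function is the sum of a nondegenerate quadratic form and a function of the remaining variables with vanishing Hessian at the origin. The second summand has the same critical scheme, and the number of its variables is the embedding dimension $e$. An isomorphism between quotients of a power series ring by ideals contained in $\widetilde\mm^2$ lifts to a change of coordinates. So $\widetilde\sigma$ has a formal potential $\Phi$. Write
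$$\Phi_x=XA+YB+\sum_iU_it_i^d.$$

Restricting to $t=0$, we obtain $X(0)=Y(0)=0$ from Theorem \ref{special}, since $A,B$ generate $I$ minimally. The monomial $xt_i^{d-1}$ occurs in no element of $\widetilde I$, and in particular not in $\partial\Phi/\partial t_i$. So $xt_i^d$ does not occur in $\Phi$, and $U_i(0)=0$. Hence $\Phi_x\in\widetilde\mm\widetilde I$. By Nakayama's lemma, the other $e-1$ partial derivatives generate $\widetilde I$, which is impossible for an ideal of height $e$.
\end{proof}

\end{document}
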